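\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{slogan}[lemma]{Slogan}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fB}{\mathfrak B}
\newcommand{\TT}{\mathbb T}
\newcommand{\WW}{\mathbb W}
\newcommand{\Nx}{\mathbb N^\times}
\newcommand{\BT}{\mathsf B\TT}
\newcommand{\BW}{\mathsf B\WW}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\SpT}{\Sp^{\mathsf g\TT}}
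\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\fCat}{\mathsf{fCat}}
\newcommand{\StCat}{\mathsf{StCat}}
\newcommand{\PrL}{\mathsf{Pr}^{\mathsf L}}
\newcommand{\CAlg}{\mathsf{CAlg}}
\newcommand{\Circ}{\mathsf{Circ}}
\newcommand{\Cyc}{\mathsf{Cyc}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\THH}{\mathsf{THH}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\K}{\mathsf K}
\newcommand{\cd}{\mathsf{cd}}
\newcommand{\triv}{\mathsf{triv}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\op}{{\mathsf{op}}}
\newcommand{\fin}{{\mathsf{fin}}}
\newcommand{\epi}{\widetilde\Lambda}
\newcommand{\ul}{\underline}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The cyclotomic trace via formal inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ayala--Mazel-Gee--Rozenblyum that
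$\THH(\cC)$ is a cyclotomic spectrum, naturally in an arbitrary
spectrally-enriched $\infty$-category $\cC$, and we recover their cyclotomic
trace. Cyclotomic spectra are meant in the genuine sense, and no connectivity
is assumed. We write $\THH(\cC)$ as the colimit of a family of cyclotomic
spectra, obtained from the diagonal maps of pointed spaces by formally
inverting $S^1$. All the coherences then follow from the invertibility of the
regular representation sphere of a cyclic group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}

The target of the cyclotomic trace $\K\to\TC$ is extracted from a
\bit{cyclotomic structure} on topological Hochschild homology. Such a
structure involves infinitely many coherences. In \cite{AMR-trace}, Ayala,
Mazel-Gee and Rozenblyum produce all of them, for every spectrally-enriched
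$\infty$-category, starting from the diagonal maps of spaces. They get from
spaces to spectra by \emph{exactness}. To make exactness available, they
rewrite cyclotomic spectra in terms of generalized Tate constructions, and
they organize these, in families, into a lax action of the multiplicative
monoid $\Nx$. That is the work of the companion paper \cite{AMR-cyclo}.

Here we get from spaces to spectra by \emph{multiplicativity}. A symmetric
monoidal functor on finite pointed spaces extends uniquely to finite spectra
as soon as it inverts $S^1$, whether or not it is exact. This applies directly
to genuine cyclotomic spectra, so nothing has to be rewritten.

\begin{slogan}
Diagonal maps define a family of cyclotomic spectra over the circles labeled
by finite pointed spaces. The label $S^1$ acts invertibly, so the family
extends over the circles labeled by finite spectra. Its colimit over the
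labeled circles in $\cC$ is $\THH(\cC)$.
\end{slogan}

\subsection{Main theorems}

We write $\fCat(\cV)$ for the $\infty$-category of \emph{flagged}
$\cV$-enriched $\infty$-categories, and $\iota\cC$ for the space of objects of
$\cC$. The complete objects form the full subcategory $\Cat(\cV)$, on which
$\iota$ is the underlying $\infty$-groupoid. We write $\THH_\cV$ for
factorization homology over the circle, with its action of the circle group
$\TT$, and $\THH:=\THH_\Sp$. The $\infty$-categories of unstable cyclotomic
spaces and of cyclotomic spectra are
\[
\Cyc^h(\cS):=\Fun(\BW,\cS)
\qquad\text{and}\qquad
\Cyc(\Sp):=(\SpT)^{h\Nx};
\]
see \S\ref{s.cycles} and \S\ref{s.families}. The following are the two main
theorems proved in \cite{AMR-trace}.

\begin{maintheorem}[The cyclotomic structure on $\THH$]\label{thm.A}\leavevmode
\begin{enumerate}
\item The diagonal maps of spaces form a \bit{diagonal package} $\delta$,
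which lifts $\THH_\cS$ to a functor $\fCat(\cS)\to\Cyc^h(\cS)$.
\item The suspension spectrum of $\delta$ has a unique symmetric monoidal
extension $\nu$ from finite pointed spaces to finite spectra, the
\bit{Tate package}. Its structure maps are the linearizations of the diagonal
maps, that is, the Tate diagonals. It lifts $\THH$ to a functor
$\fCat(\Sp)\to\Cyc(\Sp)$.
\end{enumerate}
\end{maintheorem}

Set $\TC_\cS:=(\THH_\cS)^{h\WW}$, and let $\TC(\cC)$ be the spectrum of maps
from the unit of $\Cyc(\Sp)$ to $\THH(\cC)$.

\begin{maintheorem}[The cyclotomic trace]\label{thm.B}\leavevmode
\begin{enumerate}
\item Collapsing the circle to a point gives the unstable Dennis trace
$\iota\to\THH_\cS$, together with a lift $\iota\to\TC_\cS$.
\item Linearization turns these into pre-trace maps
$\Sigma^\infty_+\iota\to\TC\to\THH$ on $\fCat(\Sp)$. On stable
$\infty$-categories, the first map factors uniquely through
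$\Sigma^\infty_+\iota\to\K$, giving the cyclotomic trace $\K\to\TC$.
\end{enumerate}
\end{maintheorem}

\subsection{Miscellaneous remarks}

\begin{remark}
The introduction of \cite{AMR-trace} also quotes two theorems from
\cite{AMR-cyclo}: a description of $\Cyc(\Sp)$ as a lax limit, and the
resulting formula for $\TC$. We neither use nor reprove them. Accordingly, our
Tate package is a genuine equivariant object, whereas theirs is an object of a
lax limit. We check that our lift has the same underlying $\TT$-spectrum and
the same structure maps $\THH\to\THH^{\tau C_n}$ as theirs. We construct the
higher coherences independently and do not compare them with theirs.
\end{remark}

\begin{remark}
We know of three earlier routes to the cyclotomic structure.
\begin{itemize}
\item That of \cite{AMR-trace} uses the lax limit description of $\Cyc(\Sp)$,
the coherent functoriality of iterated Tate constructions (the ``proto Tate
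package''), and the exactness of $E\mapsto(E^{\otimes n})^{\tau C_n}$, all
from \cite{AMR-cyclo}, along with the foundations in \cite{AFMR}.
\item The point-set route uses either B\"okstedt's model and its approximation
lemmas \cite{BHM,BM}, or the theorem that the diagonal
$E\to\Phi^{C_n}E^{\wedge n}$ is an isomorphism for cofibrant orthogonal
spectra \cite{ABG,Mal}. It must control the homotopy theory of point-set
geometric fixed points and the compatibility of their iterates. To reach
Theorem~\ref{thm.A} it must also rectify enriched $\infty$-categories
\cite{Hau}.
\item Nikolaus and Scholze \cite{NS} construct the maps $\THH\to\THH^{tC_p}$
for primes $p$; see \cite{HN} for stable $\infty$-categories. Their comparison
theorem turns these maps into an object of $\Cyc(\Sp)$ only when $\THH$ is
bounded below.
\end{itemize}
The proof below needs none of these ingredients. Apart from formal properties
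of adjoints and colimits, it consists of a construction with pointed
simplicial sets (\S\ref{ss.diagonal}) and the identification of one
representation sphere (\S\ref{ss.tate}).
\end{remark}

\begin{remark}
Several of the ideas are borrowed. Labeled circles, the plan of deriving the
stable structure from diagonals, and the pre-trace come from \cite{AMR-trace}.
The unstable theory goes back to Goodwillie's epicyclic spaces \cite{BFG}. Our
treatment of it, including its use for category objects in $\Cat$, is
essentially that of \cite{AMR-nerve}, and is included to keep the paper
self-contained. Extending a multiplicative construction to spectra by
inverting spheres is how Bachmann and Hoyois construct norms \cite{BH}; see
also \cite{HJS}. That is the closest precedent for \S\ref{ss.tate}. Families
of genuine spectra are obtained by formal inversion in \cite{Cno}, the
resolution in \S\ref{ss.enriched} is a relative of the presheaf model of
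enrichment in \cite{GH}, and \cite{BCS} computes $\THH$ of a Thom spectrum as
a Thom spectrum over a cyclic bar construction. Our contribution is to combine
these in one universal family of cyclotomic spectra, from which
Theorem~\ref{thm.A} follows by taking a colimit.
\end{remark}

\subsection{Outline}

Part~\ref{part.1} proves Theorem~\ref{thm.A}. Sections \ref{s.cycles} and
\ref{s.fact} express $\THH$ as a colimit, and \S\ref{s.unstable} treats
spaces. Section~\ref{s.families} introduces families of cyclotomic spectra,
and \S\ref{s.stable} constructs the universal one. Part~\ref{part.2} proves
Theorem~\ref{thm.B}.

\subsection{Notation and conventions}

We use \cite{HTT,HA} freely. The $\infty$-categories of spaces, spectra and
$\infty$-categories are $\cS$, $\Sp$ and $\Cat$; we pass to a larger universe
when large categories occur as values. For $I\colon\mathcal B\to\Cat$, we
write $\int I$ for the total $\infty$-category of the associated cocartesian
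fibration, and $\int_{\mathcal B'}I$ for its pullback to $\mathcal B'$. We use
two further general facts.
\begin{enumerate}
\item[(F1)] The functor $\int\colon\Fun(\mathcal B,\Cat)\to\Cat$ has a right
adjoint $\cD\mapsto\ul\cD$, with $\ul\cD(b)=\Fun(\mathcal B_{b/},\cD)$
\cite[\S7]{GHN}.
\item[(F2)] Objects can be universally inverted, both in $\CAlg(\PrL)$ and in
$\CAlg(\Cat)$. If the cyclic permutation of $x^{\otimes3}$ is homotopic to the
identity, then $\cV[x^{-1}]$ is the sequential colimit of $\cV$ along
$x\otimes-$ \cite[\S\S2.1--2.2]{Rob}. In particular,
$\Sigma^\infty\colon\cS_*^\fin\to\Sp^\fin$ is the universal inversion of $S^1$
in $\CAlg(\Cat)$.
\end{enumerate}

\part{The cyclotomic structure on $\THH$}\label{part.1}

\section{Cycles and circles}\label{s.cycles}

We begin with the indexing categories. Let $\Circ$ be the $\infty$-category of
oriented circles and maps of positive degree. It is presented by the
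topological monoid of coverings $z\mapsto wz^d$, with $w\in\TT$ and $d\geq1$.
Put $\BW:=\Circ^\op$; its maximal subgroupoid is $\BT$. A
\bit{$\WW$-category} is a functor $I\colon\BW\to\Cat$, and we write
$I_{h\TT}:=\int_{\BT}I$. Each circle $S$ gives a $\WW$-space
$y_S:=\Map_\Circ(-,S)$.

A \bit{cycle} is the free category $\Gamma$ on a cyclically directed graph
with at least one vertex. We write $\Gamma^{(0)}$ and $\Gamma^{(1)}$ for its
sets of vertices and edges. Its classifying space $|\Gamma|$ is an oriented
circle. Cycles and functors of positive degree form the \bit{epicyclic
category} $\epi$, and the functors of degree one form the cyclic category
$\Lambda\subset\epi$.

\begin{lemma}\label{lem.epi}
The functor $p\colon\epi^\op\to\BW$, $\Gamma\mapsto|\Gamma|$, is a cocartesian
fibration. Its pullback to $\BT$ is $\Lambda^\op$. Its fiber is the opposite
of the paracyclic category $\Lambda_\infty$, which is weakly contractible.
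\end{lemma}

\begin{proof}
A map $S\to|\Gamma|$ in $\Circ$ is equivalent to a finite covering. The
pullback $\Gamma\times_{|\Gamma|}S$ in $\Cat$ is the free category on the
covering graph, a cycle with classifying space $S$. Its universal property
makes it a cartesian lift for $\epi\to\Circ$. The second claim holds by
definition. Passing to universal covers identifies the fiber of $\epi\to\Circ$
with the category of posets $\frac1k\mathbb Z$ and $\mathbb Z$-equivariant
monotone maps, which is $\Lambda_\infty$. Finally,
$\Delta^\op\to\Lambda_\infty^\op$ is cofinal \cite[Theorem B.3]{NS}.
\end{proof}

\section{Factorization homology}\label{s.fact}

In this section we write $\THH_\cV(\cC)$ as a colimit indexed by a
$\WW$-category.

\subsection{Category objects}

Let $Y\colon\Delta^\op\to\Cat$ be a \bit{category object}, meaning that it
satisfies the Segal condition. For an ordinary category $\Gamma$, put
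$Y(\Gamma):=\lim_{[k]\to\Gamma}Y_k$. If $\Gamma$ is free on a graph, then
\begin{equation}\label{eq.segal}
Y(\Gamma)\simeq
Y_0^{\Gamma^{(0)}}\times_{(Y_0\times Y_0)^{\Gamma^{(1)}}}Y_1^{\Gamma^{(1)}}.
\end{equation}
Indeed, the nerve of $\Gamma$ is built from the graph by attaching one
$k$-simplex for each path of length $k\geq2$, along the union of its first and
last faces, and $Y_k\simeq Y_{k-1}\times_{Y_{k-2}}Y_{k-1}$.

Left Kan extension along $p$ now defines a $\WW$-category
\[
Z(Y):=p_!\bigl(Y|_{\epi^\op}\bigr).
\]
By Lemma~\ref{lem.epi} its underlying $\infty$-category is
$\colim_{\Lambda_\infty^\op}Y(\Gamma)$. Hence the functor
\begin{equation}\label{eq.loc}
\textstyle\int_{\Lambda^\op}Y\longrightarrow Z(Y)_{h\TT}
\end{equation}
is a localization, and so is cofinal, on each fiber over $\BT$.

\subsection{Labeled circles}

A symmetric monoidal $\infty$-category $\cV$ determines a product-preserving
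functor $P\mapsto\cV^P$ from spans of finite sets to $\CAlg(\Cat)$. Backward
maps act by restriction and forward maps by tensor products. For a functor
$f\colon\Gamma'\to\Gamma$ between free categories on finite graphs, let $K_f$
be the set of pairs consisting of an edge $e'$ of $\Gamma'$ and a step of the
path $f(e')$. There is a span
\[
\Gamma^{(1)}\longleftarrow K_f\longrightarrow\Gamma'^{(1)},
\]
and concatenation of paths gives associative bijections
$K_{fg}\cong K_f\times_{\Gamma'^{(1)}}K_g$. So
$\Gamma\mapsto\cV^{\Gamma^{(1)}}$ is a contravariant functor to $\CAlg(\Cat)$.
Its restriction to $\Delta^\op$ is the bar construction $\fB\cV$, and
$\fB\cV(\Gamma)\simeq\cV^{\Gamma^{(1)}}$ by \eqref{eq.segal}.

If $f$ is a map of cycles of degree $d$, then $K_f\to\Gamma^{(1)}$ is
$d$-to-one. For $d=1$ the span is therefore a forward map. So the maps
$\Gamma^{(1)}\to\pt$ give a symmetric monoidal transformation
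\[
\textstyle\bigotimes\colon\fB\cV|_{\Lambda^\op}\longrightarrow\cV
\]
to the constant diagram, naturally in $\cV$. We use the same symbol for the
induced functor $Z(\fB\cV)_{h\TT}\to\cV$.

\subsection{Enriched $\infty$-categories}\label{ss.enriched}

Let $\cV$ be presentably symmetric monoidal. For a space $X$, let $\cd X$ be
the category object $[k]\mapsto X^{k+1}$. Following \cite{GH}, an object
$\cC\in\fCat(\cV)$ is a space $X=\iota\cC$ with a functor
$h\colon\int\cd X\to\int\fB\cV$ over $\Delta^\op$ that preserves cocartesian
lifts of inert maps. A morphism is a map $f\colon X\to X'$ with a
transformation $h\to h'f$ over $\Delta^\op$.

Let $\cA\subset\cV$ be a full symmetric monoidal subcategory. Consider the
comma $\infty$-category of triples
\[
\textstyle\bigl(x\in\int\cd X,\quad a\in\int\fB\cA,\quad
\alpha\colon a\to h(x)\bigr)
\]
in which $\alpha$ lies over an identity of $\Delta^\op$. Its mapping spaces
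are $\Map(x,x')\times_{\Map(a,hx')}\Map(a,a')$. Given cocartesian lifts
$x\to x'$ and $a\to a'$ of a map in $\Delta^\op$, the composite
$a\to hx\to hx'$ factors uniquely through $a'$. The formula for mapping spaces
shows that the resulting morphism of triples is cocartesian. The comma
$\infty$-category is thus classified by a functor
$\cC_\cA\colon\Delta^\op\to\Cat$, with natural transformations
\[
\cd X\longleftarrow\cC_\cA\longrightarrow\fB\cA.
\]
A morphism in $\fCat(\cV)$ acts on triples by composition, so this is
functorial in $\cC$. The condition on inert maps makes $\cC_\cA$ a category
object. By \eqref{eq.segal}, the fiber of $\cC_\cA(\Gamma)$ over
$x\in X^{\Gamma^{(0)}}$ is
\begin{equation}\label{eq.fiber}
\prod_{e\in\Gamma^{(1)}}\cA_{/\cC(e)},
\end{equation}
where $\cC(e)$ is the hom-object between the labels of the endpoints of $e$.

For $\cA=\cV$ these fibers have terminal objects. They define a section $s$,
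right adjoint to the cocartesian fibration
$\int_{\Lambda^\op}\cC_\cV\to\int_{\Lambda^\op}\cd X$. The \bit{factorization
homology} $\THH_\cV(\cC)\in\Fun(\BT,\cV)$ is the fiberwise colimit over $\BT$
of
\begin{equation}\label{eq.THH}
\textstyle\int_{\Lambda^\op}\cd X\xrightarrow{\ s\ }\int_{\Lambda^\op}\cC_\cV
\longrightarrow\int_{\Lambda^\op}\fB\cV\xrightarrow{\ \bigotimes\ }\cV,
\qquad(\Gamma,x)\longmapsto\bigotimes_e\cC(e).
\end{equation}
This is the definition in \cite[\S\S2--3]{AMR-trace}. To see this, note that
over $\Delta^\op$ the terminal section followed by the projection to $\fB\cV$
is $h$. Their extension of such functors to cycles respects composition and is
computed edge by edge, so it takes the terminal section to $s$.

Call $\cA$ \bit{dense} if it is small and $\colim_{a\in\cA_{/v}}a\simeq v$ for
all $v\in\cV$. The examples we need are $\{\pt\}\subset\cS$ and
$\Sp^\fin\subset\Sp$.

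\begin{lemma}\label{lem.dense}
If $\cA$ is dense, then $\THH_\cV(\cC)$ is naturally the fiberwise colimit
over $\BT$ of
\[
Z(\cC_\cA)_{h\TT}\longrightarrow Z(\fB\cA)_{h\TT}
\xrightarrow{\ \bigotimes\ }\cV.
\]
\end{lemma}

\begin{proof}
By \eqref{eq.loc} we may take this colimit over $\int_{\Lambda^\op}\cC_\cA$.
Since right adjoints are cofinal, we may take the colimit of \eqref{eq.THH}
over $\int_{\Lambda^\op}\cC_\cV$. Both are cocartesian fibrations over
$\int_{\Lambda^\op}\cd X$, so it suffices to compare colimits over the fibers
\eqref{eq.fiber}. There the comparison map is
\[
\colim_{(a_e\to\cC(e))_e}\ \bigotimes_e a_e\longrightarrow\bigotimes_e\cC(e).
\]
It is an equivalence because $\cA$ is dense and $\otimes$ preserves colimits
in each variable.
\end{proof}

\section{The unstable cyclotomic structure}\label{s.unstable}

We construct the diagonal package on simplicial sets, where there are no
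higher coherences to check, and then pass to spaces. The lemma which allows
this will also take us to spectra.

\subsection{Extending labels}

Recall that a map $j\colon\cV\to\cV'$ in $\CAlg(\Cat)$ is an \emph{epimorphism}
if every restriction map $\Map(\cV',\cD)\to\Map(\cV,\cD)$ is an inclusion of
components. Universal inversions of morphisms or of objects are examples.

\begin{lemma}\label{lem.extend}
Let $j$ be an epimorphism. Then $\fB j\colon\fB\cV\to\fB\cV'$ is an
epimorphism of diagrams in $\CAlg(\Cat)$, indexed by $\epi^\op$ or by
$\Lambda^\op$. A map of diagrams $\fB\cV\to\cD$ extends along $\fB j$ provided
that, for every edge $e$ of every cycle $\Gamma$, the composite
$\cV\xrightarrow{e}\cV^{\Gamma^{(1)}}\to\cD(\Gamma)$ extends along $j$.
\end{lemma}

\begin{proof}
Finite products in $\CAlg(\Cat)$ are coproducts, so both claims hold at each
$\Gamma$. A map $A\to A'$ is an epimorphism if and only if
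$A'\to A'\sqcup_AA'$ is an equivalence. In that case, $A\to D$ extends to $A'$
if and only if $D\to D\sqcup_AA'$ is an equivalence. For diagrams, both
conditions can be checked objectwise.
\end{proof}

\subsection{The diagonal package}\label{ss.diagonal}

Let $\cV$ be $(\cS,\times)$ or $(\cS_*,\wedge)$, and let $\cV_0$ be the
corresponding ordinary category of simplicial sets or pointed simplicial sets.
We write $\wedge$ for either product. For $a\in\cV_0^{\Gamma^{(1)}}$ and
$f\colon\Gamma'\to\Gamma$ in $\epi$, set
\begin{equation}\label{eq.delta}
\delta_\Gamma(a)(f):=\bigwedge_{k\in K_f}a_{e(k)},
\end{equation}
where $e(k)$ is the image of $k$ in $\Gamma^{(1)}$. For
$g\colon\Gamma''\to\Gamma'$, the surjection $K_{fg}\to K_f$ induces a diagonal
map $\delta_\Gamma(a)(f)\to\delta_\Gamma(a)(fg)$, which is an isomorphism when
$g$ has degree one. We obtain symmetric monoidal functors
\[
\delta_\Gamma\colon\fB\cV_0(\Gamma)\longrightarrow
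\Fun\bigl((\epi_{/\Gamma})^\op,\cV_0\bigr).
\]
They are natural in $\Gamma$ through the isomorphisms
$\delta_{\Gamma'}(f^*a)(g)\cong\delta_\Gamma(a)(fg)$ that regroup factors.
These are assertions about ordinary categories, and the required diagrams
commute because each map in them just repeats and reindexes the coordinates of
a tuple.

By Lemma~\ref{lem.epi}, the functor $\epi_{/\Gamma}\to\Circ_{/|\Gamma|}$ has a
fully faithful right adjoint, so it is the localization at the maps of degree
one. After composing with $\cV_0\to\cV$, the functor $\delta_\Gamma$ therefore
lands in the full subcategory
$\Fun((\Circ_{/|\Gamma|})^\op,\cV)=\ul\cV(|\Gamma|)$. It inverts weak
equivalences in each label. Now $\cV$ is the symmetric monoidal localization
of $\cV_0$ at the weak equivalences \cite[\S4.1.7]{HA}, so
Lemma~\ref{lem.extend} yields a symmetric monoidal transformation
\[
\delta\colon\fB\cV\longrightarrow p^*\ul\cV,
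\]
the \bit{diagonal package}. Over $\Lambda^\op$, evaluating it at the identity
covering gives $\bigotimes$. The unpointed and pointed packages correspond
under adding a base point.

\subsection{The $\WW$-action on $\THH_\cS$}

Let $\cC\in\fCat(\cS)$, and let $\cA\subset\cS$ be dense. By adjunction and
(F1), $\delta$ gives a functor $\int Z(\cC_\cA)\to\int Z(\fB\cA)\to\cS$. Its
left Kan extension to $\BW$ is computed fiberwise, so by Lemma~\ref{lem.dense}
it is a $\WW$-space with underlying $\TT$-space $\THH_\cS(\cC)$. This proves
Theorem~\ref{thm.A}(1). \qed

\medskip
Lemma~\ref{lem.dense} also shows that shrinking $\cA$ to $\{\pt\}$ does not
change the result. As $\cC_{\{\pt\}}$ is the Segal space $N\cC$ of $\cC$, we
get an equivalence of $\WW$-spaces
\begin{equation}\label{eq.nerve}
\THH_\cS(\cC)\simeq Z(N\cC).
\end{equation}

\section{Families of cyclotomic spectra}\label{s.families}

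To repeat this construction for spectra, we need a stable counterpart of
$\Fun(\int I,\cS)$ and of its left Kan extensions. We get both by extension of
scalars.

\subsection{Cyclotomic spectra}

Let $\cO$ be the $\infty$-category of $\TT$-orbits with finite stabilizers.
Its object $n\geq1$ is the circle on which $t\in\TT$ acts as multiplication by
$t^n$. Its morphisms $m\to n$ are the maps $z\mapsto wz^d$ with $md=n$. An
element $r\in\Nx$ acts on $\cO$ by sending $n$ to $rn$ and leaving the maps of
circles unchanged. This action is strict, and it is an action over $\Circ$.

The $\infty$-category $\cH:=\Fun(\cO^\op,\cS_*)$ is that of pointed
$\TT$-spaces, genuine for the finite subgroups. On it, $r$ acts as $C_r$-fixed
points, which preserves representation spheres. Let $\SpT$ be obtained from
$\cH$ by inverting the representation spheres in $\CAlg(\PrL)$; see
\cite[Appendix C]{GM} for the comparison with orthogonal spectra. By the
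universal property the action of $\Nx$ extends uniquely to $\SpT$, where $r$
acts as the geometric fixed points functor $\Phi^{C_r}$. As in
\cite{BG,AMR-cyclo}, the $\infty$-category of \bit{cyclotomic spectra} is
$\Cyc(\Sp):=(\SpT)^{h\Nx}$.

\subsection{Genuine families}

For $I\colon\cO^\op\to\Cat$, define presentably symmetric monoidal
$\infty$-categories
\[
\textstyle\cH(I):=\Fun(\int I,\cS_*)
\qquad\text{and}\qquad
\cR(I):=\cH(I)\otimes_\cH\SpT .
\]
Thus $\Sigma^\infty\colon\cH(I)\to\cR(I)$ universally inverts the pullbacks of
the representation spheres. A map $u\colon I\to J$ induces restriction
functors $u^*$ on both.

\begin{example}\label{ex.orbit}
Let $I=\Map_\cO(-,n)$. Taking the fiber over a point of $n$ identifies
$\cO_{/n}$ with the orbit category of $C_n$. So $\cH(I)$ consists of the
pointed genuine $C_n$-spaces. Every representation of $C_n$ is a summand of
one restricted from $\TT$. Hence $\cR(I)$ is the $\infty$-category
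$\Sp^{\mathsf gC_n}$ of genuine $C_n$-spectra, in which all representation
spheres are inverted.
\end{example}

\begin{lemma}\label{lem.basechange}\leavevmode
\begin{enumerate}
\item The functor $u^*\colon\cR(J)\to\cR(I)$ has an $\SpT$-linear left adjoint
$u_!$, and the mate $u_!\Sigma^\infty\to\Sigma^\infty u_!$ is an equivalence.
\item The functor $\cR(-)$ takes colimits to limits.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\cH(-)$, the left adjoint $u_!$ is left Kan extension. For $j\in J(n)$,
the inclusion of comma $\infty$-categories $I(n)_{/j}\to(\int I)_{/j}$ has a
left adjoint, given by cocartesian transport, so it is cofinal. Thus $u_!$ is
computed fiberwise over $\cO^\op$. An object pulled back from $\cH$ is
constant on fibers, so smashing with it commutes with $u_!$. Therefore
$u_!\dashv u^*$ is an adjunction of $\cH$-modules in $\PrL$. Extension of
scalars is a functor of $(\infty,2)$-categories with unit $\Sigma^\infty$,
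which gives (1).

By (F1), $\cH(-)$ takes a colimit diagram to a limit diagram. Equivalently,
the diagram of left adjoints $u_!$ is a colimit diagram in $\PrL$
\cite[\S5.5.3]{HTT}, and so in $\cH$-modules. Extension of scalars preserves
colimits and adjunctions. Applying it and returning to right adjoints gives
(2).
\end{proof}

\subsection{Cyclotomic families}

Now let $I$ be a $\WW$-category, and apply the above to its pullback to
$\cO^\op$. Since $\Nx$ acts on $\cO$ over $\Circ$, it acts on
$\int_{\cO^\op}I=\cO^\op\times_{\BW}\int I$, and hence on $\cR(I)$. We again
call the operators $\Phi^{C_r}$. A \bit{family of cyclotomic spectra} over $I$
is an object of
\[
\Cyc_I:=\cR(I)^{h\Nx}.
\]
In particular $\Cyc_\pt=\Cyc(\Sp)$. There are symmetric monoidal functors
\[
\textstyle\Fun(\int I,\cS_*)\xrightarrow{\ \Sigma^\infty\ }\Cyc_I
\xrightarrow{\ U\ }\Fun(I_{h\TT},\Sp),
\]
natural in $I$. The first comes from the $\Nx$-invariant projection
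$\int_{\cO^\op}I\to\int I$. For the second, restrict to the full subcategory
$\BT\subset\cO^\op$ on the free orbit and take suspension spectra. This
functor $\cH(I)\to\Fun(I_{h\TT},\Sp)$ inverts representation spheres, so it
extends to $\cR(I)$.

\begin{prop}\label{prop.families}\leavevmode
\begin{enumerate}
\item There is a large symmetric monoidal $\WW$-category $\ul\Cyc$ with a
natural equivalence $\Map(I,\ul\Cyc)\simeq(\Cyc_I)^\simeq$. Its value at $S$
is $\Cyc_{y_S}$.
\item For $u\colon I\to J$, the functor $u^*\colon\Cyc_J\to\Cyc_I$ has a left
adjoint $u_!$. Under both $\Sigma^\infty$ and $U$, it corresponds to left Kan
extension.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The $\infty$-category $\Fun(\BW,\Cat)$ is an accessible localization of
presheaves on $\Delta\times\Circ$. So a contravariant functor from it to large
spaces is represented by a large $\WW$-category as soon as it takes small
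colimits to limits. By Lemma~\ref{lem.basechange}(2) this applies to
$I\mapsto(\Cyc_I)^\simeq$, which has values in commutative monoids. The value
at $S$ is as stated because $\cR([k]\times I)\simeq\Fun([k],\cR(I))$.

(2) On $\cH(-)$ the functor $u_!$ is computed fiberwise. It therefore commutes
with the action of $r$, with restriction to $\BT$, and with pullback from
$\BW$. By Lemma~\ref{lem.basechange}(1), the mates
\[
u_!\Phi^{C_r}\longrightarrow\Phi^{C_r}u_!
\qquad\text{and}\qquad
u_!U\longrightarrow Uu_!
\]
are then equivalences on the suspension spectra in $\cR(I)$. They are
$\SpT$-linear transformations of colimit-preserving functors, where $\SpT$
acts on the targets through $\Phi^{C_r}$ and $U$. Suspension spectra generate
$\cR(I)$ as an $\SpT$-module, so both mates are equivalences. The first
implies that $u^*$ has a left adjoint on $\Nx$-fixed points, computed in
$\cR(-)$ \cite[Corollary 4.7.4.18]{HA}. The claims about $U$ and
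$\Sigma^\infty$ follow, the latter because $\Cyc_J\to\cR(J)$ is conservative.
\end{proof}

By the Yoneda lemma we obtain symmetric monoidal maps
$\Sigma^\infty\colon\ul{\cS_*}\to\ul\Cyc$ and $U\colon\ul\Cyc|_{\BT}\to\Sp$.
Their composite evaluates at the identity covering and takes the suspension
spectrum.

\section{The cyclotomic structure on $\THH$}\label{s.stable}

We now extend the diagonal package to finite spectra, take its colimit, and
identify the resulting structure maps. From here on, $\cA:=\Sp^\fin$.

\subsection{The Tate package}\label{ss.tate}

Identify a given circle $S$ with the standard one. A covering $m\to S$ of
degree $d$ is $\TT$-equivariant for exactly one of the orbit structures $n$ on
$S$, namely $n=md$. Hence $y_S|_{\cO^\op}\simeq\coprod_n\Map_\cO(-,n)$. By
Example~\ref{ex.orbit} and Lemma~\ref{lem.basechange}(2),
\begin{equation}\label{eq.product}
\cR(y_S)\simeq\prod_{n\geq1}\Sp^{\mathsf gC_n}.
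\end{equation}

\begin{prop}\label{prop.tate}
The transformation $\Sigma^\infty\delta\colon\fB\cS_*^\fin\to p^*\ul\Cyc$ has
a unique symmetric monoidal extension
\[
\nu\colon\fB\Sp^\fin\longrightarrow p^*\ul\Cyc .
\]
Over $\Lambda^\op$ there is a canonical equivalence $U\nu\simeq\bigotimes$.
\end{prop}

\begin{proof}
Let $a$ label one edge $e$ of a cycle $\Gamma$ by $S^1$ and all other edges by
$S^0$, and put $S=|\Gamma|$. By (F2) and Lemma~\ref{lem.extend}, we must show
that $\Sigma^\infty\delta_\Gamma(a)\in\Cyc_{y_S}$ is invertible. Invertibility
in a limit of symmetric monoidal $\infty$-categories is detected termwise, so
we may check it in each factor of \eqref{eq.product}.

By \eqref{eq.delta}, $\delta_\Gamma(a)$ sends a covering of $S$ to the
one-point compactification of $\mathbb R^P$, where $P$ is the fiber over a
point of $e$. Maps of coverings act by diagonals. In the $n$th factor, $P$
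ranges over the $C_n$-orbits, and
\[
\mathbb R^P=\Map_{C_n}(P,\rho_n)
\]
for the regular representation $\rho_n=\mathbb R^{C_n}$. So the $n$th
component of $\Sigma^\infty\delta_\Gamma(a)$ is $\Sigma^\infty S^{\rho_n}$,
which is invertible.

Finally, $U\nu$ and $\bigotimes$ are symmetric monoidal transformations which
both restrict on $\fB\cS_*^\fin$ to $a\mapsto\Sigma^\infty\bigwedge_ea_e$.
They agree by Lemma~\ref{lem.extend}.
\end{proof}

We call $\nu$ the \bit{Tate package}. By adjunction it is a map
$Z(\fB\cA)\to\ul\Cyc$, that is, a family of cyclotomic spectra over
$Z(\fB\cA)$.

\subsection{The lift of $\THH$}

For a map of $\WW$-categories $u\colon I\to Z(\fB\cA)$, write
$q\colon I\to\pt$ and set
\[
\Th(I):=q_!u^*\nu\in\Cyc(\Sp).
\]
This object corepresents $T\mapsto\Map_{\Cyc_I}(u^*\nu,q^*T)$, so it is
functorial in $(I,u)$. By Propositions \ref{prop.families}(2) and
\ref{prop.tate}, $U\Th(I)$ is the fiberwise colimit over $\BT$ of
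$\bigotimes\circ\,u$. Lemma~\ref{lem.dense} now says that
\[
\fCat(\Sp)\longrightarrow\Cyc(\Sp),\qquad\cC\longmapsto\Th(Z(\cC_\cA))
\]
is a lift of $\THH\colon\fCat(\Sp)\to\Fun(\BT,\Sp)$. We denote it by $\THH$ as
well.

\subsection{The structure maps}

The construction is complete, and it remains to recognize the Tate diagonals
in it. Let $\beta$ be right adjoint to the forgetful functor
$U\colon\Sp^{\mathsf gC_n}\to\Fun(\mathsf BC_n,\Sp)$. The generalized Tate
construction is by definition $(-)^{\tau C_n}:=\Phi^{C_n}\beta$.

Let $E\in\Cyc_I$ and $i\in I(S)$. Restricting along $i\colon y_S\to I$ and
using \eqref{eq.product} gives genuine $C_n$-spectra $E_n(i)$, with
$E_1(i)=UE(i)$. The homotopy $C_n$-spectrum underlying $E_n(i)$ is
$UE(\pi_n^*i)$, where $\pi_n$ is the $n$-fold covering of $S$. The fixed point
data include equivalences $E_1(i)\simeq\Phi^{C_n}E_n(i)$. So the unit of
$U\dashv\beta$ defines \bit{structure maps}
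\[
\sigma_n\colon UE(i)\simeq\Phi^{C_n}E_n(i)\longrightarrow
UE(\pi_n^*i)^{\tau C_n}.
\]
They are natural in $E$ and in $i\in I_{h\TT}$, and they commute with
restriction of families. For $I=\pt$ they are the usual $\TT$-equivariant
structure maps of a cyclotomic spectrum.

For $E=\nu$ and $a\in\cA^{\Gamma^{(1)}}$, they take the form
\begin{equation}\label{eq.tate}
\bigotimes_ea_e\longrightarrow
\Bigl(\bigotimes_ea_e^{\otimes n}\Bigr)^{\tau C_n}.
\end{equation}
Since $\nu_n$ is symmetric monoidal, $\nu_n(a)$ is dualizable, so
$\beta U\nu_n(a)\simeq\nu_n(a)\otimes\beta\mathbb S$. The target of
\eqref{eq.tate} is therefore
$(\bigotimes_ea_e)\otimes\mathbb S^{\tau C_n}$, which is exact in each
variable. For a pointed $C_n$-space $M$, naturality of the map from genuine to
geometric fixed points identifies
$\Phi^{C_n}\Sigma^\infty M\to(\Sigma^\infty M)^{\tau C_n}$ with
\[
\Sigma^\infty(M^{C_n})\longrightarrow(\Sigma^\infty M)^{hC_n}
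\longrightarrow(\Sigma^\infty M)^{\tau C_n}.
\]
So on suspension spectra, \eqref{eq.tate} is induced by the diagonal maps that
make up $\delta$. A transformation between functors of finite spectra that are
exact in each variable is determined by its restriction to suspension spectra.
Thus \eqref{eq.tate} is the linearization of the diagonal, which is the
\bit{Tate diagonal} of \cite[\S4]{AMR-trace}.

Now apply the naturality of $\sigma_n$ to the unit $u^*\nu\to q^*\THH(\cC)$.
On each term of the colimit in Lemma~\ref{lem.dense}, naturally in that term,
the map $\sigma_n\colon\THH(\cC)\to\THH(\cC)^{\tau C_n}$ is \eqref{eq.tate}
followed by the inclusion of the term indexed by the $n$-fold covering. Taking
the colimit over the fibers \eqref{eq.fiber} left Kan extends \eqref{eq.tate}
from finite spectra to the hom-spectra of $\cC$, and this is how the Tate
diagonal of an arbitrary spectrum is defined in \cite{AMR-trace}. This
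completes the proof of Theorem~\ref{thm.A}(2). \qed

\part{The cyclotomic trace}\label{part.2}

The unstable trace is a map of $\WW$-spaces, and the stable pre-trace is
obtained by applying $\Th$ to it.

\section{The unstable cyclotomic trace}

Let $\cC\in\fCat(\cS)$. The collapse maps $\Gamma\to[0]$ give a map of
$\epi^\op$-diagrams from the constant diagram $\iota\cC=N\cC([0])$ to $N\cC$.
By Lemma~\ref{lem.epi}, $p_!$ preserves constant diagrams. Using
\eqref{eq.nerve}, we get a natural map of $\WW$-spaces
\begin{equation}\label{eq.unstable}
\triv(\iota\cC)\longrightarrow\THH_\cS(\cC).
\end{equation}
Its underlying map is the \bit{unstable Dennis trace}, which takes an object
to the one-vertex cycle labeled by its identity. Its adjoint
$\iota\cC\to\TC_\cS(\cC)$ is the \bit{unstable cyclotomic trace}. This proves
Theorem~\ref{thm.B}(1). \qed

\section{The cyclotomic trace}

\subsection{The pre-trace}

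Let $\cC\in\fCat(\Sp)$. The fiber of $\cC_\cA\to\fB\cA$ over the unit
$\pt\to\fB\cA$ is a Segal space with the same objects as $\cC$ and with
hom-spaces $\Map(\mathbb S,\cC(x,y))$. It is the nerve of the underlying
flagged $\infty$-category $\Omega^\infty\cC$. With \eqref{eq.unstable}, this
gives natural maps of $\WW$-categories
\[
\triv(\iota\cC)\longrightarrow\THH_\cS(\Omega^\infty\cC)
\longrightarrow Z(\cC_\cA)
\]
over $Z(\fB\cA)$. The first two lie over the unit, where $\nu$ restricts to
$\Sigma^\infty S^0$. By Proposition~\ref{prop.families}(2), applying $\Th$
yields maps of cyclotomic spectra
\begin{equation}\label{eq.pretrace}
\Sigma^\infty_+\triv(\iota\cC)\longrightarrow
\Sigma^\infty_+\THH_\cS(\Omega^\infty\cC)\longrightarrow\THH(\cC).
\end{equation}
The first is the suspension spectrum of \eqref{eq.unstable}. On underlying
spectra, the second is the colimit of the linearization maps
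$\Sigma^\infty_+\prod_e\Omega^\infty\cC(e)\to\bigotimes_e\cC(e)$.

The source of \eqref{eq.pretrace} is the unit of $\Cyc(\Sp)$ tensored with the
space $\iota\cC$. So the composite is adjoint to a natural map
$\Sigma^\infty_+\iota\cC\to\TC(\cC)$, the \bit{cyclotomic pre-trace}.
Composing with $\TC\to\THH$ gives the map of spectra underlying
\eqref{eq.pretrace}, the \bit{Dennis pre-trace}.

\subsection{The trace}

Let $\StCat$ be the $\infty$-category of small stable $\infty$-categories,
regarded as spectrally enriched. Let $\mathsf{Seq}(\cC)$ be the
$\infty$-category of cofiber sequences in $\cC$. A functor $F$ from $\StCat$
to a stable $\infty$-category is \bit{additive} if $F(0)\simeq0$ and the two
outer terms induce equivalences $F(\mathsf{Seq}(\cC))\simeq F(\cC)^2$. We need
two standard facts, neither of which involves cyclotomic structures.
\begin{itemize}
\item The spectrum-valued functor $\THH\colon\StCat\to\Sp$ is additive
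\cite{BM}, \cite[\S10]{BGT}.
\item For additive $F\colon\StCat\to\Sp$, restriction is an equivalence
$\Map(\K,F)\simeq\Map(\Sigma^\infty_+\iota,F)$, where $\K$ is connective
K-theory. This is the universality theorem of \cite{BGT}, in the form proved
in \cite{HLS}, which does not ask $F$ to preserve filtered colimits. It is
stated there for $\Omega^\infty F$. The two forms agree because $\K$ is
connective and product-preserving functors on $\StCat$ lift uniquely to
commutative monoids.
\end{itemize}
The forgetful functor $\Cyc(\Sp)\to\Sp$ is exact. It is also conservative,
since geometric fixed points jointly detect equivalences in $\SpT$. Hence
$\THH\colon\StCat\to\Cyc(\Sp)$ is additive, and so is $\TC$. The pre-trace
therefore factors uniquely as
\[
\Sigma^\infty_+\iota\longrightarrow\K\longrightarrow\TC .
\]
This proves Theorem~\ref{thm.B}(2). \qed

\end{document}
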